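\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\GK}{\mathsf{GK}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\allowdisplaybreaks

\title{G\'acs--K\"orner Common Randomness of Quantum States and the Communication Cost of Entanglement Distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties share many copies of a bipartite quantum state and wish to distill EPR pairs, or identical random bits, while communicating very little. For classical states, the rate of random bits available without communication is given by the theorem of G\'acs and K\"orner. We prove the corresponding theorem for every finite-dimensional quantum state and for both tasks. We identify a common part of the state, computed from one copy by linear algebra, whose entropies are the optimal rates whenever the communication is sublinear, even if it is two-way and quantum. The rates are attained with no communication, and an exponential strong converse holds. We then determine, for every state, the order of the communication needed to distill $k$ EPR pairs from an unlimited number of copies. It is zero, bounded independently of $k$, or linear in $k$, according to an explicit criterion. The middle case includes dephased EPR pairs, for which $n$ copies and $m$ bits yield $\Theta(m\log(n/m))$ EPR pairs. Both rates are discontinuous in the state.
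\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{T}{his} paper studies \emph{distillation with limited communication}. Alice and Bob share $n$ copies of a quantum state $\rho$. They may apply any local operations, but they may exchange only a limited number of bits or qubits. Their goal is to produce either
\begin{itemize}
\item \emph{entanglement}, in the form of EPR pairs, or
\item \emph{common randomness}, in the form of identical uniform bits.
\end{itemize}
We ask how much of each they can obtain when the communication is small compared with $n$, and how much communication a prescribed output requires.

The questions arise whenever noisy pairs are stored at two distant nodes. The standard distillation protocols~\cite{BDSW} have the nodes compare syndromes, and the number of bits compared grows linearly with the number of pairs produced. One would like to know for which states this traffic can be avoided.

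For classical states the answer is known. G\'acs and K\"orner~\cite{GK} proved that, without communication, only the common part of two sources can be agreed on; see also~\cite{Wits,AC,BM,CGMS}. For pure states, entanglement concentration needs no communication~\cite{BBPS}, and Lo and Popescu~\cite{LP} showed that dilution needs only a sublinear amount. Ambainis and Yang~\cite{AY} took up the communication complexity of distillation from mixed states, and bounded the fidelity that non-communicating protocols can reach from depolarized pairs. With one-way communication, the tradeoffs for general states are given by regularized formulas~\cite{DW,DHW}, and the one for entanglement was recently shown to be superadditive~\cite{Pol}. Quantum maximal correlations~\cite{Beigi,GT} and hypercontractivity~\cite{DB} rule out particular local transformations, but do not give optimal rates. Dong and Yao~\cite{DY} proved linear lower bounds on the one-way communication needed to generate common randomness from isotropic states. Kundu and Lalonde~\cite{KL} separated noisy from perfect EPR pairs in communication complexity, for several noise models and sufficiently strong noise. This bounds the communication of distillation from below in that regime. To our knowledge, neither the rates at sublinear communication nor the order of the communication cost were known for general mixed states.

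We settle both questions. Our starting point is the work of Vellambi and Timo~\cite{VT} on a classical source coding problem in which two receivers must output identical reconstructions. Their converse \emph{prunes} away low-weight parts of a code to turn near agreement into exact agreement. What remains can depend only on the G\'acs--K\"orner common randomness of the receivers, and the rate region is discontinuous as a result. We take up the same theme of agreement through a common part, regarding an EPR pair as a reconstruction on which the parties agree in every basis. The connected components of a bipartite graph are replaced by a matrix algebra. Our converse truncates atypical eigenvectors, and operators that lie outside this algebra at many sites.

The outcome is that every state has a common part, consisting of a shared classical label $c$ with probability $p_c$ and a pure state of entanglement entropy $S(\tau_c)$. With sublinear communication the optimal rates are
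\[
\sum_c p_cS(\tau_c)\quad\text{for entanglement},\qquad H(p)+\sum_c p_cS(\tau_c)\quad\text{for common randomness}.
\]
When the first rate is zero, the cost of distillation depends on whether $\rho$ has any coherence between different labels. If it has none, $k$ EPR pairs cost $\Omega(k)$ bits, however many copies are used. If it has some, a bounded number of bits suffices for every $k$.

Several tools come from earlier work. The algebra is the fixed-point algebra of Accardi and Cecchini~\cite{AcCe}, familiar from the equality case of strong subadditivity~\cite{HJPW}. The associated weighted correlation coefficient is among those studied in~\cite{GT}. The route from hypercontractivity to communication bounds is that of~\cite{BM,CGMS,DY}. Our hypercontractive estimate follows Bonami's induction~\cite{Bonami} and uses a weak form of an inequality of Ricard and Xu~\cite{RX}. Estimates of this kind for a trivial algebra appear in~\cite{MO,TPK}. We prove the version that we need.

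Section~\ref{sec:setup} defines the common part and the two tasks. Section~\ref{sec:main} states the results, works out the two-qubit case, and discusses discontinuity. Section~\ref{sec:conc} concludes, and the longer proofs are in the appendices.

\section{Notation, the Common Part of a Quantum State, and Problem Setup}\label{sec:setup}

\subsection{Notation}

Hilbert spaces are finite dimensional, $|A|$ is the dimension of $A$, and $\Lin(A)$ is the algebra of operators on $A$. Logarithms are binary, and $H$ and $S$ denote the Shannon and von Neumann entropies. We abbreviate ``unital completely positive'' to UCP, and write $\Lambda^*$ for the UCP map dual to a channel $\Lambda$. Tensor factors equal to the identity are often omitted.

Schatten norms are written $\|\cdot\|_q$. The fidelity of positive operators is $F(\xi,\zeta):=\|\sqrt{\xi}\sqrt{\zeta}\|_1^2$. It is nondecreasing and homogeneous of degree one in $\xi$, and it does not decrease when a channel is applied to both arguments. For an invertible state $\sigma$, let
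\begin{equation}
\langle X,Y\rangle_\sigma:=\Tr\big[\sigma^{1/2}X^\dagger\sigma^{1/2}Y\big],\qquad
\|X\|_{q,\sigma}:=\big\|\sigma^{1/(2q)}X\sigma^{1/(2q)}\big\|_q .
\end{equation}
Then $\|X\|_{2,\sigma}^2=\langle X,X\rangle_\sigma$, and
\begin{equation}\label{eq:effect}
\|M\|_{2,\sigma}^2\le\Tr[\sigma M]\qquad\text{whenever }0\le M\le 1.
\end{equation}
The two target states are
\begin{equation}
\Phi_K:=\frac1K\sum_{x,y=1}^K\kb{xx}{yy},\qquad \bar\Phi_K:=\frac1K\sum_{x=1}^K\kb{xx}{xx}.
\end{equation}
Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on the shared state and the error $\ve$.

\subsection{The G\'acs--K\"orner Common Part of a Quantum State}

For a classical pair of random variables, the common part is the connected component of the support graph that contains the pair. A function of the first variable depends only on this component exactly when it is unchanged by two conditional expectations, taken given the second variable and then given the first. This description has a quantum version.

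Let $\rho$ be a state on $A\otimes B$ with marginals $\alpha$ and $\beta$. We restrict $A$ and $B$ to the supports of the marginals, so that these are invertible. Define
\begin{equation}
\T_B(X):=\beta^{-1/2}\Tr_A\big[\rho(X\otimes 1)\big]\beta^{-1/2},\qquad
\T_A(Y):=\alpha^{-1/2}\Tr_B\big[\rho(1\otimes Y)\big]\alpha^{-1/2}.
\end{equation}
Both maps are positive and unital, and substitution gives
\begin{equation}\label{eq:adj}
\Tr\big[\rho(X^\dagger\otimes Y)\big]=\langle X,\T_AY\rangle_\alpha=\langle \T_BX,Y\rangle_\beta .
\end{equation}

\begin{definition}
Let $\Gamma:=\T_A\T_B$. The \emph{common algebra} of $\rho$ is $\N=\N(\rho):=\{X\in\Lin(A):\Gamma(X)=X\}$. We write $\E$ for the orthogonal projection onto $\N$ with respect to $\langle\cdot,\cdot\rangle_\alpha$. We call $\N$ \emph{trivial} if it contains only multiples of the identity.
\end{definition}

\begin{lemma}\label{lem:structure}
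The following hold for every $\rho$.
\begin{enumerate}[(a)]
\item $\Gamma$ is self-adjoint for $\langle\cdot,\cdot\rangle_\alpha$, with spectrum in $[0,1]$. The map $\E$ is UCP, and $\E(XZX')=X\E(Z)X'$ for $X,X'\in\N$. There is a decomposition
\begin{equation}\label{eq:decomp}
A=\bigoplus_c Q_c\otimes N_c,\qquad \N=\bigoplus_c\Lin(Q_c)\otimes 1_{N_c},\qquad \alpha=\bigoplus_c p_c\,\tau_c\otimes\omega_c,
\end{equation}
where $p$ is a positive pmf, and $\tau_c$ and $\omega_c$ are invertible states.
\item Let $\tau_c(j)$ be the eigenvalues of $\tau_c$, and let $\psi_c$ be the pure state with vector $\sum_j\sqrt{\tau_c(j)}\ket{jj}$. Local channels convert $\rho$ into
\begin{equation}\label{eq:core}
\sum_c p_c\,\kb{c}{c}\otimes\kb{c}{c}\otimes\psi_c ,
\end{equation}
where each party holds one copy of $c$ and one half of $\psi_c$.
\item If $P\in\N$ is a projection that commutes with $\alpha$, then $G:=\T_B(P)$ is a projection and $(P\otimes1)\rho=(1\otimes G)\rho$.
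\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:structure}.
\end{IEEEproof}

We write $\Pi_c$ for the projection onto $Q_c\otimes N_c$.

\begin{definition}
The \emph{G\'acs--K\"orner entanglement} and the \emph{G\'acs--K\"orner randomness} of $\rho$ are
\begin{equation}
\GK_E(\rho):=\sum_c p_cS(\tau_c),\qquad \GK_R(\rho):=H(p)+\sum_cp_cS(\tau_c).
\end{equation}
\end{definition}

These quantities are found from one eigenspace of an $|A|^2\times|A|^2$ matrix. Two cases are immediate.
\begin{itemize}
\item If $\rho$ is classical, then $\N$ consists of the diagonal operators that are constant on connected components. Hence $\GK_E=0$, and $\GK_R$ is the quantity of~\cite{GK}.
\item If $\rho$ is pure, then $\T_A$ and $\T_B$ are transpositions in the Schmidt basis. Hence $\N=\Lin(A)$ and $\GK_E=\GK_R=S(\alpha)$.
\end{itemize}
The next lemma plays the role of the product rule in~\cite[Lemma~1]{VT}.

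\begin{lemma}\label{lem:product}
$\N(\rho\otimes\rho')=\N(\rho)\otimes\N(\rho')$.
\end{lemma}
\begin{IEEEproof}
The map associated with $\rho\otimes\rho'$ is $\Gamma\otimes\Gamma'$. Both factors are self-adjoint with spectrum in $[0,1]$, and a product of two such eigenvalues equals one only if both do.
\end{IEEEproof}

Three constants enter our bounds. Let $\nu$ be the largest number among $1/4$ and the eigenvalues of $\Gamma$ other than $1$. Let $w$ be the smallest eigenvalue of any $\omega_c$. Put
\begin{equation}\label{eq:lambda}
\lambda=\lambda(\rho):=\frac{\log(1/\nu)}{\log(16/w)}\in\big(0,\tfrac12\big].
\end{equation}

\subsection{Problem Setup --- Distillation with Limited Communication}

\begin{definition}
An $(n,m,K)$ \emph{protocol} starts from $\rho^{\otimes n}$. The parties apply local channels, with arbitrary local memory, and send each other bits and qubits according to a fixed schedule with any number of rounds. The \emph{cost} of the protocol is the number of bits plus twice the number of qubits, and it must not exceed $m$. Each party finally outputs a $K$-dimensional system. If $\xi$ is the joint output state, we set
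\begin{equation}
F_E:=F(\xi,\Phi_K)=\Tr[\xi\Phi_K],\qquad F_R:=F(\xi,\bar\Phi_K).
\end{equation}
\end{definition}

A classical protocol in which the next speaker depends on the transcript fits this definition at twice the cost, by letting both parties speak at every step. Since $F_E$ is affine in $\xi$, shared randomness cannot increase it: one can fix its best value. We therefore use shared randomness freely when distilling entanglement. It is not available when distilling randomness.

\begin{definition}
Fix $0<\ve<1$. Let $k_E(n,m,\ve)$ be the largest value of $\log K$ over $(n,m,K)$ protocols with $F_E\ge1-\ve$, and define $k_R(n,m,\ve)$ in the same way from $F_R$. For an integer $k\ge1$, let $m_E(k,\ve)$ be the least $m$ such that, for some $n$, an $(n,m,2^k)$ protocol has $F_E\ge1-\ve$.
\end{definition}

\section{Main Results}\label{sec:main}

We first give an inner and an outer bound. We then show that they meet when the communication is sublinear, and use them to classify all states by their communication cost.

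\subsection{Inner and outer bounds}

\begin{theorem}\label{thm:inner}
Let $0<\ve<1$. For every $K$ with $\log K\le n\GK_E(\rho)-O(\sqrt n)$, some $(n,0,K)$ protocol has $F_E\ge1-\ve$. The same holds with $\GK_R$ and $F_R$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:inner}.
\end{IEEEproof}

Let $(C_i,J_i)$, $1\le i\le n$, be i.i.d.\ with pmf $\pi(c,j):=p_c\tau_c(j)$. For $L\ge1$, define
\begin{equation}
\eta_R(L):=\Pr\Big[\prod_i\pi(C_i,J_i)<\frac1L\Big],\qquad
\eta_E(L):=\Pr\Big[\prod_i\tau_{C_i}(J_i)<\frac1L\Big].
\end{equation}
The variables $-\log\pi(C_i,J_i)$ and $-\log\tau_{C_i}(J_i)$ are bounded, and their means are $\GK_R$ and $\GK_E$, respectively.

\begin{theorem}\label{thm:outer}
For every $(n,m,K)$ protocol, every $L\ge1$, and every integer $t\ge0$,
\begin{subequations}
\begin{align}
\sqrt{F_R}&\le\sqrt{\eta_R(L)}+2^{m/2}\Big(\frac LK\Big)^{\lambda/4},\label{eq:outR}\\
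\sqrt{F_E}&\le\sqrt{\eta_E(L)}+2^{m/2}\Big(\nu^{t+1}+\frac LK\,V(n,t)\Big)^{1/4},\label{eq:outE}
\end{align}
\end{subequations}
where $V(n,t):=\sum_{s=0}^t\binom ns|A|^s$.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:outer}, and rests on the lemmas of Appendix~\ref{app:prune}.
\end{IEEEproof}

\subsection{A single-letter characterization of the rates}

The following theorem is the quantum counterpart of the G\'acs--K\"orner theorem.

\begin{theorem}\label{thm:main}
For every state $\rho$, every $0<\ve<1$, and all $n\ge1$ and $m\ge0$,
\begin{subequations}
\begin{align}
-O(\sqrt n)&\le k_R(n,m,\ve)-n\GK_R(\rho)\le O(\sqrt n+m),\label{eq:mainR}\\
-O(\sqrt n)&\le k_E(n,m,\ve)-n\GK_E(\rho)\le O\Big(\sqrt n+(m+1)\log\Big(2+\frac n{m+1}\Big)\Big).\label{eq:mainE}
\end{align}
\end{subequations}
In each line, the $\sqrt n$ terms can be dropped if the corresponding rate is zero. In particular, if $m=o(n)$, then
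\begin{equation}
\lim_{n\to\infty}\frac{k_R(n,m,\ve)}n=\GK_R(\rho),\qquad \lim_{n\to\infty}\frac{k_E(n,m,\ve)}n=\GK_E(\rho).
\end{equation}
Moreover, for every $\delta>0$ there is a $\gamma>0$ such that, for all large $n$, every protocol with $m\le\gamma n$ and $\log K\ge n(\GK_E(\rho)+\delta)$ has $F_E\le2^{-\gamma n}$. The same holds with $\GK_R$ and $F_R$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

Thus sublinear two-way quantum communication gives the same rates as no communication. The theorem also shows that $\GK_E$ and $\GK_R$ are symmetric in $A$ and $B$.

\begin{remark}\label{rem:CR}
If $\N$ is trivial, then $\eta_R(1)=0$, and \eqref{eq:outR} reads
\begin{equation}\label{eq:trivial}
F_R\le2^mK^{-\lambda/2}\qquad\text{for every }n.
\end{equation}
If $\N$ is not trivial, then $\GK_R>0$. Hence $k$ common random bits from unlimited copies cost either $\Theta(k)$ bits of communication or none.
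\end{remark}

\subsection{The communication cost of entanglement distillation}

For entanglement there is a third possibility.

\begin{theorem}\label{thm:classes}
Let $0<\ve<1$. Every state $\rho$ falls into exactly one of the following cases.
\begin{itemize}
\item[A.] \emph{Some $Q_c$ has dimension at least two.} Then $m_E(k,\ve)=0$, and $O(k)$ copies suffice.
\item[B.] \emph{Every $Q_c$ has dimension one, and $\rho\ne\sum_c\Pi_c\rho\Pi_c$.} Then $m_E(k,\ve)=O(1)$, uniformly in $k$. More precisely, there is a constant $\kappa_0$ such that
\begin{equation}\label{eq:tradeoff}
k_E(n,m,\ve)=\Theta\Big(m\log\frac nm\Big)\qquad\text{for }\kappa_0\le m\le n/\kappa_0.
\end{equation}
Both statements are attained with classical messages. Also, $m_E(k,\ve)\ge1$ if $(1-\ve)^2>\nu+2^{-k}$.
\item[C.] \emph{Every $Q_c$ has dimension one, and $\rho=\sum_c\Pi_c\rho\Pi_c$.} Then there is a $\lambda'>0$, depending only on $\rho$, such that $F_E\le2^mK^{-\lambda'/2}$ for every $n$. Consequently,
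\begin{equation}\label{eq:linear}
\frac{\lambda'}2\,k-\log\frac1{1-\ve}\le m_E(k,\ve)\le2k .
\end{equation}
If $\rho$ is distillable, then $O(k)$ classical bits suffice. If $\N$ is trivial, one can take $\lambda'=\lambda$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:classes}.
\end{IEEEproof}

Case B shows that the logarithm in \eqref{eq:mainE} cannot be removed. It also shows that a protocol of bounded cost must consume $2^{\Omega(k)}$ copies in that case.

\subsection{A Two-Qubit Example}\label{sec:example}

Every entangled two-qubit state is distillable~\cite{HHH}. Theorem~\ref{thm:classes} therefore gives the order of the classical communication cost for all such states.

\begin{lemma}\label{lem:qubit}
An entangled two-qubit state is in Case A if it is pure. It is in Case B if it is mixed and is supported on the span of $\ket{00}$ and $\ket{11}$ for some local orthonormal bases. Otherwise it is in Case C, and $\N$ is trivial.
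\end{lemma}
\begin{IEEEproof}
The algebra $\N$ is $\Lin(A)$, the diagonal algebra of a basis, or trivial. Pure states give $\Lin(A)$. Conversely, if $\N=\Lin(A)$, then Bob can extract a purification of $A$ by Lemma~\ref{lem:structure}(b). Then $A$ is uncorrelated with a system that purifies $\rho$. Hence $\operatorname{rank}\beta=2\operatorname{rank}\rho$, and $\rho$ is pure.

If $\N$ is a diagonal algebra, Lemma~\ref{lem:structure}(c) shows that $\rho$ has the stated support. It is not block diagonal, because it is entangled. Conversely, for a state with this support, $\T_A$ and $\T_B$ both fix $\kb00$, so $\N$ is not trivial.
\end{IEEEproof}

Consider an EPR pair subjected to three kinds of noise, each with a parameter $0<v<1$.
\begin{itemize}
\item The \emph{dephased} pair $\rho_v^{\rm ph}:=v\Phi_2+(1-v)\bar\Phi_2$ is in Case B.
\item The \emph{depolarized} pair $\rho_v^{\rm pol}:=v\Phi_2+\frac{1-v}4\,1$ is in Case C. Here $\Gamma$ multiplies traceless operators by $v^2$, and $w=1/2$. For $v\ge1/2$, \eqref{eq:linear} gives $m_E(k,\ve)\ge\frac k5\log\frac1v-\log\frac1{1-\ve}$. For this particular state a linear bound also follows from the method of~\cite{DY}, and we make no claim about the constant.
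\item The \emph{amplitude-damped} pair is supported on the span of $\ket{00}+\sqrt v\ket{11}$ and $\ket{10}$. This span contains only one product vector up to scale, so the state is in Case C.
\end{itemize}
The last example explains our choice of inner product. For this state, $(\kb10\otimes1)\rho$ is proportional to $(1\otimes\kb01)\rho$. A maximal correlation normalized by $\Tr[\alpha X^\dagger X]$ therefore equals one and gives no bound, although the common algebra is trivial.

\subsection{On the Discontinuity of the Rates}

If $\N$ is not trivial, then by \eqref{eq:decomp} it contains a projection $P\notin\{0,1\}$ that commutes with $\alpha$. Lemma~\ref{lem:structure}(c) shows that the nonzero projection $P\otimes(1-G)$ annihilates $\rho$. Hence every full-rank state has a trivial common algebra, and both rates vanish on a dense open set. For the examples above,
\begin{equation}
\lim_{v\uparrow1}\GK_E(\rho^{\rm ph}_v)=\lim_{v\uparrow1}\GK_E(\rho_v^{\rm pol})=\lim_{v\uparrow1}\GK_R(\rho_v^{\rm pol})=0,
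\qquad \GK_E(\Phi_2)=\GK_R(\Phi_2)=1.
\end{equation}
As in~\cite{VT}, the jump occurs although the task tolerates errors. It affects even the order of the cost: every neighborhood of $\Phi_2$ contains states of all three cases of Theorem~\ref{thm:classes}. By contrast, with unrestricted classical communication, hashing~\cite{BDSW} distills both noisy families at rates that tend to one.

\section{Conclusions}\label{sec:conc}

We determined the rates at which entanglement and common randomness can be distilled from an arbitrary bipartite state with sublinear communication. Both are entropies of a single-copy common part, and both obey an exponential strong converse. The same common part decides whether $k$ EPR pairs cost no communication, a bounded amount, or a linear amount. We have not determined the best constants, nor the exact tradeoff at a positive communication rate.

\appendices

\section{Proof of Lemma~\ref{lem:structure}}\label{app:structure}

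\subsubsection*{Assertion (a)}
Let $\top$ denote transposition in fixed bases. The map $Y\mapsto\Tr_B[\rho(1\otimes Y^\top)]$ has Choi matrix $\rho$. Hence $\T_A\circ\top$ is UCP, and so is $\T_B\circ\top$. Complete positivity survives composition with a transposition on both sides, so $\top\circ\T_B$ is UCP as well. Therefore $\Gamma=(\T_A\circ\top)\circ(\top\circ\T_B)$ is UCP.

By \eqref{eq:adj}, $\T_A$ is the adjoint of $\T_B$. Thus $\Gamma$ is positive semidefinite, and $\Tr[\alpha\Gamma(X)]=\langle\Gamma(1),X\rangle_\alpha=\Tr[\alpha X]$. A UCP map contracts the operator norm, so the spectrum of $\Gamma$ lies in $[0,1]$. It follows that $\E=\lim_{r\to\infty}\Gamma^r$. In particular, $\E$ is UCP and preserves expectations in $\alpha$.

Let $X\in\N$. Then $X^\dagger\in\N$, and the Schwarz inequality gives $\Gamma(X^\dagger X)\ge X^\dagger X$. The two sides have the same expectation in the invertible state $\alpha$, so they are equal. Likewise $\Gamma(XX^\dagger)=XX^\dagger$. By Choi's multiplicative domain theorem~\cite{Choi}, these two equalities imply $\Gamma(XZ)=X\Gamma(Z)$ and $\Gamma(ZX)=\Gamma(Z)X$ for all $Z$. Hence $\N$ is a unital $*$-algebra, and $\E(XZX')=X\E(Z)X'$ for $X,X'\in\N$. The first two parts of \eqref{eq:decomp} are the normal form of a finite-dimensional $*$-algebra.

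For $c\ne c'$ we have $\E(\Pi_cZ\Pi_{c'})=\Pi_c\E(Z)\Pi_{c'}=0$. For $W\in\Lin(N_c)$, the operator $\E(1_{Q_c}\otimes W)$ lies in $\Lin(Q_c)\otimes1$ and commutes with that algebra. It therefore equals $\Tr[\omega_cW]\Pi_c$ for a state $\omega_c$. Thus $\E(X\otimes W)=\Tr[\omega_cW]\,X\otimes1$ on block $c$. The identity $\Tr[\alpha\E(Z)]=\Tr[\alpha Z]$ now gives the form of $\alpha$.

\subsubsection*{Assertion (b)}
Take transposes in a basis made of products of eigenvectors of $\tau_c$ and $\omega_c$. For $X=\bigoplus_cX_c\in\bigoplus_c\Lin(Q_c)$, let $\iota(X):=\bigoplus_cX_c\otimes1\in\N$. The maps $X\mapsto\iota(X)$ and $Y\mapsto\T_B(\iota(Y)^\top)$ are UCP, so they are dual to local channels. Since $\iota(Y)^\top\in\N$, \eqref{eq:adj} gives
\begin{align*}
\Tr\big[\rho\big(\iota(X)\otimes\T_B(\iota(Y)^\top)\big)\big]
&=\Tr\big[\alpha^{1/2}\iota(X)\alpha^{1/2}\iota(Y)^\top\big]\\
&=\sum_cp_c\Tr\big[\tau_c^{1/2}X_c\tau_c^{1/2}Y_c^\top\big]
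=\sum_cp_c\Tr\big[\psi_c(X_c\otimes Y_c)\big].
\end{align*}
The output is therefore \eqref{eq:core}.

\subsubsection*{Assertion (c)}
Let $a:=\Tr[\alpha P]$. We have $0\le G\le1$ and $\Tr[\beta G]=a$. Also $\Tr[\rho(P\otimes G)]=\langle P,\Gamma P\rangle_\alpha=a$, because $P$ commutes with $\alpha$. Hence
\[
0\le\Tr\big[\rho(P\otimes1-1\otimes G)^2\big]=\Tr[\beta G^2]-a=-\Tr[\beta(G-G^2)]\le0 .
\]
Equality holds throughout, which proves both claims.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:inner} (Inner Bound)}\label{app:inner}

We apply the concentration method of~\cite{BBPS} to $n$ copies of \eqref{eq:core}. Each party reads $c^n$ and measures only the joint type of $(c^n,j^n)$. Their outcomes agree. They are left with a uniform superposition of the vectors $\ket{j^nj^n}$ over a conditional type class, of size $D_E$, say. If they go on to measure $j^n$, they hold the same sequence $(c^n,j^n)$. Given its type, this sequence is uniform over a set of size $D_R$, say.

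By Chebyshev's inequality, the type is within $O(n^{-1/2})$ of $\pi$ with probability at least $1-\ve/2$. On this event the usual estimates of type classes give $\log D_E\ge n\GK_E-O(\sqrt n)$ and $\log D_R\ge n\GK_R-O(\sqrt n)$.

Let $D$ be $D_E$ or $D_R$, according to the task. The hypothesis on $K$, with a large enough implied constant, gives $K\le\ve D/2$ on this event. The parties divide the $D$ sequences into groups of size $K$ and a remainder of size less than $K$. Each measures which group occurred, and again the outcomes agree. The remainder has probability at most $\ve/2$, and any other outcome leaves exactly the target state. The output thus dominates $1-\ve$ times the target, so the fidelity is at least $1-\ve$.\hfill\IEEEQED

\section{Pruning Lemmas}\label{app:prune}

We prune a protocol in two ways. The first removes an atypical part of the input, and then the messages. The second bounds the contribution of operators that leave the common algebra at many sites. Throughout, $\sigma:=\alpha^{\otimes n}$, and inner products on $\Lin(A^n)$ are weighted by $\sigma$.

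\subsection{Pruning the input and the messages}

\begin{lemma}\label{lem:remove}
Let $\mathcal P$ be the channel implemented by an $(n,m,K)$ protocol. There are local channels $\Lambda_A$ and $\Lambda_B$ such that, for every projection $P$ on $A^n$ and every state $\zeta$,
\begin{equation}
\sqrt{F\big(\mathcal P(\rho^{\otimes n}),\zeta\big)}\le\sqrt{\Tr[\sigma(1-P)]}+2^{m/2}\sqrt{F\big((\Lambda_A\otimes\Lambda_B)(P\rho^{\otimes n}P),\zeta\big)} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\ket\Psi$ purify $\rho^{\otimes n}$, and let $U$ be a Stinespring isometry of $\mathcal P$. By Uhlmann's theorem, the left side equals $|\bra{\hat\zeta}U\ket\Psi|$ for some purification $\ket{\hat\zeta}$ of $\zeta$. Write $\ket\Psi=P\ket\Psi+(1-P)\ket\Psi$. The second term contributes at most $\sqrt{\Tr[\sigma(1-P)]}$. The first contributes at most $\sqrt{F(\mathcal P(P\rho^{\otimes n}P),\zeta)}$, again by Uhlmann's theorem.

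We remove the messages by a standard replacement. The completely depolarizing qubit channel $\Delta$ is the average of the four Pauli conjugations. Sending a qubit is one of these conjugations, and sending a bit is the average of two of them. Hence $4\Delta$ dominates a qubit transmission, and $2\Delta$ dominates a bit transmission, in the completely positive order. Replace every transmission by $\Delta$. The sender then discards the message and the receiver prepares a maximally mixed state, so the new protocol is a product $\Lambda_A\otimes\Lambda_B$. Moreover, $2^m\Lambda_A\otimes\Lambda_B-\mathcal P$ is completely positive. Monotonicity and homogeneity of $F$ finish the proof.
\end{IEEEproof}

Let $e_{c,j}:=\kb jj\otimes1_{N_c}\in\N$, where $\ket j$ runs over an eigenbasis of $\tau_c$. For a given $L$, let $P_R$ be the sum of the projections $\bigotimes_ie_{c_i,j_i}$ over all sequences with $\prod_i\pi(c_i,j_i)\ge1/L$. Let $P_E$ be the corresponding sum over sequences with $\prod_i\tau_{c_i}(j_i)\ge1/L$. Both projections lie in $\N^{\otimes n}$ and commute with $\sigma$, and
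\begin{equation}\label{eq:atyp}
\Tr[\sigma(1-P_R)]=\eta_R(L),\qquad\Tr[\sigma(1-P_E)]=\eta_E(L).
\end{equation}

\subsection{Pruning by degree}

Let $\E_i$ denote $\E$ acting at site $i$. The maps $\E_i$ are commuting orthogonal projections. They also commute with left and right multiplication by elements of $\N^{\otimes n}$. For $S\subseteq\{1,\ldots,n\}$ and $0<r\le1$, define
\begin{equation}
X_S:=\prod_{i\in S}(\id-\E_i)\prod_{i\notin S}\E_i\,(X),\qquad \mathcal D_rX:=\sum_Sr^{|S|}X_S .
\end{equation}
The components $X_S$ are orthogonal and sum to $X$. Each $X_S$ lies in the $*$-algebra
\[
\mathcal B_S:=\Lin(A)^{\otimes S}\otimes\N^{\otimes S^c}.
\]

\begin{lemma}\label{lem:corr}
For $X\in\Lin(A^n)$ and $Y\in\Lin(B^n)$,
\begin{equation}
\big|\Tr[\rho^{\otimes n}(X^\dagger\otimes Y)]\big|^2\le\langle X,\mathcal D_\nu X\rangle\,\|Y\|_{2,\beta^{\otimes n}}^2 .
\end{equation}
\end{lemma}
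\begin{IEEEproof}
By \eqref{eq:adj} and the Cauchy--Schwarz inequality, the left side is at most $\langle X,\Gamma^{\otimes n}X\rangle\|Y\|^2_{2,\beta^{\otimes n}}$. The map $\Gamma^{\otimes n}$ preserves the space of components indexed by $S$, and its eigenvalues on that space are at most $\nu^{|S|}$.
\end{IEEEproof}

The next lemma is the hypercontractive estimate. The blocklength enters it only through $L$.

\begin{lemma}\label{lem:sse}
If $0\le M\le P_R$ and $a:=\Tr[\sigma M]$, then $\langle M,\mathcal D_\nu M\rangle\le L^\lambda a^{1+\lambda}$.
\end{lemma}
\begin{IEEEproof}
\emph{Step 1.} We claim that every $X\in\Lin(A^n)$ satisfies
\begin{equation}\label{eq:mart}
\|X\|_{4,\sigma}^2\le\sum_S4^{|S|}\|X_S\|_{4,\sigma}^2 .
\end{equation}
Fix a site $i$. Put $Z:=\E_iX$, $W:=\sigma^{1/8}Z\sigma^{1/8}$, and $W':=\sigma^{1/8}(X-Z)\sigma^{1/8}$. Expand
\[
\|X\|_{4,\sigma}^4=\Tr\big[\big((W+W')^\dagger(W+W')\big)^2\big]
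\]
into sixteen terms. The four terms that contain exactly one factor $W'$ or $W'^\dagger$ add up to $4\operatorname{Re}\Tr[W^\dagger WW^\dagger W']$. Now
\[
W^\dagger WW^\dagger=\sigma^{3/8}\tilde Z^\dagger\sigma^{3/8},\qquad\text{where }
\tilde Z^\dagger:=(\sigma^{-1/4}Z^\dagger\sigma^{1/4})\,Z\,(\sigma^{1/4}Z^\dagger\sigma^{-1/4}).
\]
The range of $\E_i$ is a $*$-algebra, and by \eqref{eq:decomp} it is invariant under conjugation by powers of $\sigma$. So $\tilde Z$ lies in this range, and $\Tr[W^\dagger WW^\dagger W']=\langle\tilde Z,X-\E_iX\rangle=0$.

Let $x:=\|W\|_4$ and $y:=\|W'\|_4$. H\"older's inequality bounds the other twelve terms, and gives
\[
\|X\|_{4,\sigma}^4\le x^4+6x^2y^2+4xy^3+y^4\le x^4+8x^2y^2+3y^4\le(x^2+4y^2)^2 .
\]
That is, $\|X\|^2_{4,\sigma}\le\|\E_iX\|_{4,\sigma}^2+4\|X-\E_iX\|_{4,\sigma}^2$. Applying this at each site in turn proves \eqref{eq:mart}.

\emph{Step 2.} We claim that if $Z\in\mathcal B_S$ and $Z=P_RZP_R$, then
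\begin{equation}\label{eq:42}
\|Z\|_{4,\sigma}\le\big(Lw^{-|S|}\big)^{1/4}\|Z\|_{2,\sigma}.
\end{equation}
Write $\alpha=\theta\omega$, where $\theta:=\bigoplus_cp_c\tau_c\otimes1$ lies in $\N$, and $\omega:=\bigoplus_c1\otimes\omega_c$ commutes with $\N$. Then $\sigma=\sigma_S\,\omega^{\otimes S^c}$, where $\sigma_S:=\alpha^{\otimes S}\otimes\theta^{\otimes S^c}$ lies in $\mathcal B_S$, and $\omega^{\otimes S^c}$ commutes with $\mathcal B_S$.

Represent $\mathcal B_S$ by deleting the factors $N_c$ at the sites outside $S$, and let $\|\cdot\|_q'$ be the Schatten norms in this representation. Since $\Tr\omega_c=1$, we have $\|Z\|_{q,\sigma}=\|\sigma_S^{1/(2q)}Z\sigma_S^{1/(2q)}\|_q'$. The operator $\sigma_S=\theta^{\otimes n}\omega^{\otimes S}$ commutes with $P_R$, and it is at least $w^{|S|}/L$ on the range of $P_R$. Therefore
\[
\|Z\|_{4,\sigma}\le\big\|\sigma_S^{-1/8}P_R\big\|_\infty^2\,\big\|\sigma_S^{1/4}Z\sigma_S^{1/4}\big\|_4'
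\le\big(Lw^{-|S|}\big)^{1/4}\big\|\sigma_S^{1/4}Z\sigma_S^{1/4}\big\|_2',
\]
which is \eqref{eq:42}.

\emph{Step 3.} Choose $r>0$ with $r^2=\sqrt w/4$. If $X=P_RXP_R$, then $X_S=P_RX_SP_R$ for every $S$. Hence \eqref{eq:mart} and \eqref{eq:42} give
\begin{equation}\label{eq:hyper}
\|\mathcal D_rX\|_{4,\sigma}^2\le\sum_S\big(4r^2w^{-1/2}\big)^{|S|}L^{1/2}\|X_S\|_{2,\sigma}^2=L^{1/2}\|X\|^2_{2,\sigma}.
\end{equation}
The Araki--Lieb--Thirring inequality~\cite{Araki} states that $\Tr[(YXY)^q]\le\Tr[Y^qX^qY^q]$ for positive $X$ and $Y$ and for $q\ge1$. It gives $\|M\|_{4/3,\sigma}^{4/3}\le\Tr[\sigma M^{4/3}]\le a$. Apply \eqref{eq:hyper} to $X:=\mathcal D_rM$, and use H\"older's inequality:
\[
\|X\|_{2,\sigma}^2=\langle M,\mathcal D_rX\rangle\le\|M\|_{4/3,\sigma}\|\mathcal D_rX\|_{4,\sigma}\le a^{3/4}L^{1/4}\|X\|_{2,\sigma}.
\]
Thus $\sum_Sr^{2|S|}\|M_S\|_{2,\sigma}^2\le L^{1/2}a^{3/2}$. By \eqref{eq:effect}, we also have $\sum_S\|M_S\|_{2,\sigma}^2\le a$.

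Finally, \eqref{eq:lambda} says that $\nu=(r^2)^{2\lambda}$, with $0<2\lambda\le1$. H\"older's inequality for the sum over $S$ gives
\[
\sum_S\nu^{|S|}\|M_S\|_{2,\sigma}^2\le\big(L^{1/2}a^{3/2}\big)^{2\lambda}a^{1-2\lambda}=L^\lambda a^{1+\lambda}.
\]
\end{IEEEproof}

For entanglement, we also need to know that an algebra with small blocks cannot carry a large quantum system.

\begin{lemma}\label{lem:choi}
Let $\Upsilon:\Lin(\mathbb C^K)\to\Lin(H)$ be completely positive with $\Upsilon(1)\le1$, and let $\zeta$ be an invertible state on $H$. Suppose that the range of $\Upsilon$ lies in a $*$-algebra isomorphic to a direct sum of full matrix algebras, each of size at most $d$. Then
\begin{equation}
\sum_{x,y}\big\|\Upsilon(\kb xy)\big\|_{2,\zeta}^2\le\min\{K,d\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\Xi:=\sum_{x,y}\kb xy\otimes\Upsilon(\kb xy)\ge0$. The sum in question equals
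\[
\Tr\big[(1\otimes\zeta^{1/2})\,\Xi\,(1\otimes\zeta^{1/2})\,\Xi\big]\le\|\Xi\|_\infty\Tr[\zeta\Upsilon(1)]\le\|\Xi\|_\infty .
\]
The operator norm can be computed block by block. In one block, $\Xi$ is a positive operator on $\mathbb C^K\otimes\mathbb C^{d'}$ with $d'\le d$, and its partial trace over $\mathbb C^K$ is at most $1$. Its expectation in any unit product vector is therefore at most $1$. A unit vector has a Schmidt decomposition with coefficients $\sqrt{s_l}$ and at most $\min\{K,d\}$ terms. By the triangle inequality for the seminorm defined by $\Xi$, the expectation of $\Xi$ in this vector is at most $(\sum_l\sqrt{s_l})^2\le\min\{K,d\}$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:outer} (Outer Bound)}\label{app:outer}

Let $\Lambda_A$ and $\Lambda_B$ be the channels of Lemma~\ref{lem:remove}. By that lemma and \eqref{eq:atyp}, it suffices to bound the fidelity $F_0$ between $(\Lambda_A\otimes\Lambda_B)(P\rho^{\otimes n}P)$ and the target. We take $P=P_R$ for randomness and $P=P_E$ for entanglement.

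\subsubsection*{Common randomness}
Put $M_x:=P_R\Lambda_A^*(\kb xx)P_R$ and $N_x:=\Lambda_B^*(\kb xx)$. Let $a_x:=\Tr[\sigma M_x]$ and $b_x:=\Tr[\beta^{\otimes n}N_x]$. Then $0\le M_x\le P_R$, $\sum_xa_x\le1$, and $\sum_xb_x=1$. Lemmas~\ref{lem:corr} and~\ref{lem:sse}, together with \eqref{eq:effect}, give
\[
\Tr[\rho^{\otimes n}(M_x\otimes N_x)]\le L^{\lambda/2}a_x^{(1+\lambda)/2}b_x^{1/2}.
\]
Measuring both outputs fixes $\bar\Phi_K$ and does not decrease the fidelity. Hence
\begin{align*}
\sqrt{F_0}&\le K^{-1/2}\sum_x\sqrt{\Tr[\rho^{\otimes n}(M_x\otimes N_x)]}
\le K^{-1/2}L^{\lambda/4}\sum_xa_x^{(1+\lambda)/4}b_x^{1/4}\\
&\stackrel{(a)}\le K^{-1/2}L^{\lambda/4}K^{(2-\lambda)/4}=(L/K)^{\lambda/4},
\end{align*}
where (a) is H\"older's inequality with weights $\frac{1+\lambda}4$, $\frac14$ and $\frac{2-\lambda}4$. This proves \eqref{eq:outR}.

\subsubsection*{Entanglement}
Put $M_{xy}:=P_E\Lambda_A^*(\kb xy)P_E$ and $N_{xy}:=\Lambda_B^*(\kb xy)$. Then $M_{xy}=M_{yx}^\dagger$, and
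\[
F_0=\frac1K\sum_{x,y}\Tr[\rho^{\otimes n}(M_{xy}\otimes N_{xy})].
\]
By Lemma~\ref{lem:choi}, both $\sum_{x,y}\|M_{xy}\|_{2,\sigma}^2$ and $\sum_{x,y}\|N_{xy}\|^2_{2,\beta^{\otimes n}}$ are at most $K$. Lemma~\ref{lem:corr} and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:split}
F_0^2\le\frac1K\sum_S\nu^{|S|}\sum_{x,y}\|(M_{xy})_S\|_{2,\sigma}^2
\le\nu^{t+1}+\frac1K\sum_{|S|\le t}\sum_{x,y}\|(M_{xy})_S\|^2_{2,\sigma}.
\end{equation}
Fix $S$, and define
\[
\Upsilon_S(Z):=\Big(\prod_{i\notin S}\E_i\Big)\big(P_E\Lambda_A^*(Z)P_E\big).
\]
This map is completely positive, $\Upsilon_S(1)=P_E$, and its range lies in $P_E\mathcal B_SP_E$. The blocks of $\mathcal B_S$ are indexed by $(c_i)_{i\notin S}$. A sequence counted in $P_E$ satisfies $\prod_{i\notin S}\tau_{c_i}(j_i)\ge1/L$, and for given $(c_i)_{i\notin S}$ at most $L$ sequences $(j_i)_{i\notin S}$ do so. Every block of $P_E\mathcal B_SP_E$ therefore has size at most $|A|^{|S|}L$.

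Now $(M_{xy})_S$ is an orthogonal projection of $\Upsilon_S(\kb xy)$. Lemma~\ref{lem:choi} thus gives $\sum_{x,y}\|(M_{xy})_S\|_{2,\sigma}^2\le|A|^{|S|}L$. Substituting in \eqref{eq:split} yields $F_0^2\le\nu^{t+1}+LV(n,t)/K$, which proves \eqref{eq:outE}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The lower bounds follow from Theorem~\ref{thm:inner} and from the trivial protocol with $K=1$. For the upper bounds, put $f:=1-\ve$. Let $\GK$ and $\eta$ denote the rate and the tail probability of the task at hand. By Chebyshev's inequality, we can choose $\log L=n\GK+O(\sqrt n)$ so that $\eta(L)\le f/4$. If $\GK=0$, we can take $L=1$, since then $\eta(1)=0$.

If $F_R\ge f$, then \eqref{eq:outR} gives $\sqrt f/2\le2^{m/2}(L/K)^{\lambda/4}$. Hence
\[
\log K\le\log L+\frac2\lambda\Big(m+\log\frac4f\Big),
\]
which proves \eqref{eq:mainR}. When the rate is zero, the right side is $O(m+1)$.

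If $F_E\ge f$, then \eqref{eq:outE} gives $f^2/16\le4^m\big(\nu^{t+1}+LV(n,t)/K\big)$. Choose
\[
t:=\bigg\lceil\frac{2m+\log(32/f^2)}{\log(1/\nu)}\bigg\rceil=\Theta(m+1).
\]
Then $4^m\nu^{t+1}\le f^2/32$, and so $K\le32\cdot4^mLV(n,t)/f^2$. For $t\ge1$,
\begin{equation}\label{eq:volume}
V(n,t)\le|A|^t\binom{n+t}t\le\big(e|A|(1+n/t)\big)^t .
\end{equation}
This proves \eqref{eq:mainE}. The limits follow, because the error terms are $o(n)$ when $m=o(n)$.

For the last claim, take $\log L=n(\GK+\delta/3)$. Hoeffding's inequality makes $\eta(L)$ exponentially small in $n$. By \eqref{eq:volume}, there is a $\delta'>0$ such that $t=\lceil\delta'n\rceil$ gives $V(n,t)\le2^{n\delta/3}$ for large $n$. Since $L/K\le2^{-2n\delta/3}$, the factors that multiply $2^{m/2}$ in \eqref{eq:outR} and \eqref{eq:outE} are exponentially small too. Any sufficiently small $\gamma$ therefore works.\hfill\IEEEQED

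\section{Proof of Theorem~\ref{thm:classes}}\label{app:classes}

Let $G_c:=\T_B(\Pi_c)$. By Lemma~\ref{lem:structure}(c), these operators are projections that sum to the identity, and
\begin{equation}\label{eq:partner}
(\Pi_c\otimes1)\rho=(1\otimes G_c)\rho=(\Pi_c\otimes G_c)\rho .
\end{equation}

\subsubsection*{Case A}
Each $\tau_c$ is invertible, so $\GK_E>0$. The claim follows from Theorem~\ref{thm:inner}.

\subsubsection*{Case B}
Here $\GK_E=0$, so the upper bound in \eqref{eq:tradeoff} is contained in Theorem~\ref{thm:main}. Taking $m=t=0$ and $L=1$ in \eqref{eq:outE} gives $F_E^2\le\nu+1/K$, which is the last assertion of this case.

It remains to construct a protocol. We show that there is an integer $\kappa=\kappa(\rho,\ve)$ with the following property. For all integers $h\ge0$ and $\ell>\kappa$,
\begin{equation}\label{eq:goal}
\text{$\kappa2^{h+\ell}$ copies and $\kappa2^h$ classical bits yield $(\ell-\kappa)2^h$ EPR pairs with $F_E\ge1-\ve$.}
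\end{equation}
The choice $h=0$ and $\ell=k+\kappa$ gives $m_E(k,\ve)\le\kappa$. The choice $h=\lfloor\log(m/\kappa)\rfloor$ and $\ell=\lfloor\log(n/m)\rfloor$ gives the lower bound in \eqref{eq:tradeoff}, once $\kappa_0$ is large enough.

\emph{Step 1: Dephased pairs without communication.} Choose $c$ with $\Pi_c\rho(1-\Pi_c)\ne0$. Put $P_0:=\Pi_c$, $P_1:=1-\Pi_c$, $P'_0:=G_c$, and $P'_1:=1-G_c$. By \eqref{eq:partner}, there are unit vectors $a_i$ in the range of $P_i$, and $b_i$ in the range of $P_i'$, such that $g:=\bra{a_0b_0}\rho\ket{a_1b_1}\ne0$.

Alice applies a channel with qubit output. One Kraus operator is $\kb0{a_0}+\kb1{a_1}$. The others are $\kb ia$, where $i\in\{0,1\}$ and $a$ runs over vectors that complete $a_i$ to an orthonormal basis of the range of $P_i$. Bob does the same with $b_i$ and $P_i'$. The output is supported on the span of $\ket{00}$ and $\ket{11}$. Its diagonal entries are $p_c$ and $1-p_c$, and its off-diagonal entry is $g$.

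The parties take two such outputs, and each measures the parity of the two local qubits. Their results agree, and the parity is odd with probability $2p_c(1-p_c)$. In that event they relabel $01$ as $0$ and $10$ as $1$. They then hold the dephased pair $\rho_v^{\rm ph}$, with
\[
v:=\frac{|g|^2}{p_c(1-p_c)}>0 .
\]

\emph{Step 2: Large blocks of constant fidelity.} Take $N:=2^\ell-1$ dephased pairs. Their joint state is
\[
2^{-N}\sum_{z,z'\in\mathbb F_2^N}v^{\,d_H(z,z')}\kb{zz}{z'z'},
\]
where $d_H$ is the Hamming distance. Every $z$ can be written uniquely as $u+e_x$. Here $u$ is a codeword of the Hamming code of length $N$, and $e_x$ is the vector of weight at most one with syndrome $x\in\mathbb F_2^\ell$. Each party maps $\ket z$ to $\ket u\ket x$ and discards $u$. This leaves the state
\[
2^{-\ell}\sum_{x,x'}v^{\,d_H(e_x,e_{x'})}\kb{xx}{x'x'} .
\]
Since $d_H(e_x,e_{x'})\le2$, its fidelity with $\Phi_{2^\ell}$ is at least $v^2$, whatever the value of $\ell$.

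The parties next add the same uniformly random vector to $x$. This makes the state a mixture of the vectors $2^{-\ell/2}\sum_x(-1)^{b\cdot x}\ket{xx}$, for $b\in\mathbb F_2^\ell$. After Hadamard transforms on both sides, these vectors become $2^{-\ell/2}\sum_y\ket y\ket{y+b}$. We call the result a \emph{block}, and treat $b$ as a classical random variable unknown to the parties. A set of blocks is \emph{good} if all its error vectors $b$ are zero. Different blocks are independent, and each is good with probability at least $v^2$.

\emph{Step 3: Selecting good blocks.} We use the parity checks of~\cite{BDSW}, pooled in the spirit of amortized equality testing~\cite{FKNN}. To \emph{test} a set of blocks, the parties draw a fresh shared uniform vector $a$ on its coordinates. Each measures the inner product of $a$ with the local string. Alice announces her result, and Bob announces whether it matches his. A test costs two bits. The results differ by $a\cdot b$, regardless of earlier tests. So a good set always passes, and any other set passes with probability $1/2$.

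Choose an integer $s\ge1$ with $2^{-s}\le v^2\ve/4$. The following recursive procedure returns a set of $2^h$ blocks.
\begin{itemize}
\item At level $0$, draw fresh blocks until one passes $s$ tests, and return it.
\item At level $h\ge1$, call level $h-1$ twice and test the union three times. Return the union if it passes. Otherwise discard it and start again.
\end{itemize}
Let $\delta_h$ be the probability that the returned set is not good, and let $T_h$ be the expected number of tests. Then $\delta_0\le2^{-s}/v^2\le\ve/4$ and $T_0\le s/v^2$. The attempts at level $h$ are i.i.d. Each attempt produces a good union with probability at least $1-2\delta_{h-1}$, and accepts a union that is not good with probability at most $2\delta_{h-1}/8$. By induction and Wald's identity,
\[
\delta_h\le\frac{\delta_{h-1}/4}{1-2\delta_{h-1}}\le\frac{\delta_{h-1}}2,\qquad
T_h+3\le\frac{2(T_{h-1}+3)}{1-2\delta_{h-1}} .
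\]
Since $\delta_i\le2^{-i-2}$ and $\prod_{i\ge1}(1-2^{-i})>1/4$, we obtain
\[
T_h\le\bar T:=4\cdot2^h\big(s/v^2+3\big).
\]

\emph{Step 4: The output.} Stop the procedure after $\lceil4\bar T/\ve\rceil=O(2^h)$ tests, padding the messages to this length if it ends sooner. By Markov's inequality, it is cut short with probability at most $\ve/4$. Every block drawn is tested, so $O(2^h)$ blocks are enough. By Markov's inequality again, $O(2^{h+\ell})$ copies of $\rho$ supply these blocks, except with probability $\ve/4$. The returned set fails to be good with probability at most $\ve/4$.

Suppose that none of these three events occurs. Every test was made either inside the returned set or on blocks disjoint from it, and at most $(s+3)2^h$ tests were made inside it. The state of the returned set is therefore the uniform superposition of $\ket y\ket y$ over an affine subspace. This subspace is known to both parties and has dimension at least $(\ell-s-3)2^h$. A local relabeling turns the state into that many EPR pairs. Fixing the best value of the shared randomness proves \eqref{eq:goal}.

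\subsubsection*{Case C}
By \eqref{eq:partner}, $\rho=\sum_cp_c\rho_c$, where $\rho_c$ is a state supported on the range of $\Pi_c\otimes G_c$. On operators supported in block $c$, the maps $\T_A$ and $\T_B$ of $\rho$ coincide with those of $\rho_c$. Hence $\N(\rho_c)\subseteq\Pi_c\N\Pi_c$, and the latter consists of the multiples of $\Pi_c$. By Lemma~\ref{lem:product}, the state $\hat\rho:=\bigotimes_c\rho_c$ has a trivial common algebra. Put $\lambda':=\lambda(\hat\rho)$. If $\N$ is trivial, then $\hat\rho=\rho$.

The fidelity $F_E$ of a protocol on $\rho^{\otimes n}$ is an average of its fidelities on the inputs $\bigotimes_i\rho_{c_i}$. Each of these inputs is obtained from $\hat\rho^{\otimes n}$ by discarding systems locally. Measuring both outputs maps $\Phi_K$ to $\bar\Phi_K$ and does not decrease the fidelity. Applying \eqref{eq:trivial} to $\hat\rho$ therefore gives $F_E\le2^mK^{-\lambda'/2}$. This is the lower bound in \eqref{eq:linear}. The upper bound is attained by sending halves of $k$ locally prepared EPR pairs.

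Finally, suppose that $\rho$ is distillable. Some fixed finite protocol with classical messages then produces a two-qubit state of fidelity at least $0.9$ with $\Phi_2$. Run it $O(k)$ times and twirl the outputs. The resulting Bell-diagonal states have entropy less than $0.63$. The hashing protocol~\cite{BDSW} distills such states at any rate below one minus their entropy, using at most one bit per input pair. The total cost is $O(k)$.\hfill\IEEEQED

\end{document}
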